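\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\su}{\mathsf{u}}
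\newcommand{\sv}{\mathsf{v}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\opH}{\operatorname{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ver}{\operatorname{Ver}_p}

\begin{document}

\title[Support varieties for the blocks of $\gl(m|n)$]{Central characters in the Verlinde category and support varieties for the blocks of $\gl(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B56, 17B50; Secondary 20G10, 18M20}

\begin{abstract}
We determine the support variety of every block of the restricted enveloping algebra of the Lie superalgebra $\gl(m|n)$, for all $m,n$ and in every odd characteristic $p$. It is a transverse slice in the closure of a nilpotent orbit of the ordinary Lie algebra $\gl_{m+(p-1)n}$, and it is irreducible and normal. In particular, we obtain a closed formula for the complexity of each block. The proof transports central characters along a tensor functor to the Verlinde category.
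\end{abstract}

\maketitle

\section{Introduction}

Let $u(\g)$ be the restricted enveloping algebra of the Lie superalgebra $\g=\gl(m|n)$ over an algebraically closed field $k$ of odd characteristic $p$. Its modules are the modules for the first Frobenius kernel of $GL(m|n)$. Drupieski \cite{Dr} proved that the cohomology ring of $u(\g)$ is finitely generated, and Drupieski and Kujawa \cite{DK1,DK2} found a finite morphism from its spectrum onto the variety
\[
\sN=\{(\alpha,\beta)\in\g_\ev\times\g_\od : \alpha\beta=\beta\alpha,\ \alpha^p+\beta^2=0\}.
\]
A finite-dimensional module $M$ thus has a support variety $\sV_\g(M)\subseteq\sN$. Its dimension is the complexity of $M$, that is, the rate of growth of a minimal projective resolution. The support variety $\sV_\g(B)$ of a block $B$ is the union of the varieties of its modules, and the complexity of $B$ is the dimension of this union.

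When $n=0$, the variety of a block is the closure of a nilpotent orbit. This follows from Jantzen's calculation for Weyl modules \cite{Jan}, which Nakano, Parshall and Vella \cite{NPV} extended to all reductive groups in good characteristic. For $\gl(m|n)$ in characteristic zero, the corresponding questions were answered in terms of atypicality by Duflo and Serganova \cite{DS,Se} and by Boe, Kujawa and Nakano \cite{BKN}. For $u(\g)$, singularity modulo $p$ and atypicality occur together. Moreover, $\sN$ has infinitely many orbits under $GL_m\times GL_n$ as soon as $mn\neq0$, and the existing theory of rank varieties \cite{DK3,BIKP} is confined to unipotent supergroups; see the survey \cite{DK4}. The principal block has variety $\sN$, and the complexity of a typical block can be read off from Zhao's equivalence \cite{Zh} with a block of $u(\g_\ev)$. We know of no earlier calculation for the remaining blocks.

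Here we calculate $\sV_\g(B)$ for every block, with no restriction on $m$, $n$ or the odd prime $p$. The blocks $B_\mu$ are labeled by certain integer vectors $\mu=(\mu_r)_{r\in\F_p}$, which count the residues of a shifted highest weight with signs. To each $x\in\sN$ we attach an explicit nilpotent matrix $T_x$ of size $m+(p-1)n$. Then $x\in\sV_\g(B_\mu)$ if and only if the Jordan type of $T_x$ is dominated by the transpose of the partition with parts $\mu_r+n$. The variety so defined is irreducible and normal, and
\[
\dim\sV_\g(B_\mu)=m^2+n^2-\sum_{r\in\F_p}\mu_r^2 .
\]
This is Theorem \ref{main}, proved in Section \ref{sec:blocks}.

Sections \ref{sec:detect} and \ref{sec:slice} are preparatory. In the first we adapt an argument of Friedlander and Parshall \cite{FP} to obtain a pointwise test for membership in $\sV_\g(M)$. In the second we turn this test into a tensor functor with values in the Verlinde category, and we place $\sN$ inside a slice of Mirkovi\'c and Vybornov \cite{MV}. The main calculation is in Section \ref{sec:central}, where we find which central characters can occur in the Verlinde category. The idea of bounding a support by following the center through a tensor functor is due to Duflo and Serganova \cite{DS}. For reductive groups, the functor to the Verlinde category attached to a regular nilpotent element is studied in \cite{BFRSW}. The argument of Section \ref{sec:central} is a Lie algebra version of the highest weight theory of Venkatesh \cite{Ve}; see also Utiralova \cite{Ut}.

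\bigskip
\begin{center}{\bf Notation and conventions}\end{center}

\begin{enumerate}
\item $V=V_\ev\oplus V_\od=k^{m|n}$, $\g=\gl(V)$, $G_\ev=GL_m\times GL_n$, and $N=m+(p-1)n$.
\item $U(\fa)$, $u(\fa)$: the universal and restricted enveloping algebras of a restricted Lie superalgebra $\fa$. For $y\in\fa_\ev$, put $\xi(y)=y^p-y^{[p]}\in U(\fa)$.
\item $\bP=k[\su,\sv]/(\su^p+\sv^2)$: the Hopf superalgebra with $\su$ even, $\sv$ odd, and both primitive.
\item $x^*M$: the pullback of a $u(\g)$-module $M$ along the homomorphism $\bP\to u(\g)$ given by $\su\mapsto\alpha$, $\sv\mapsto\beta$, where $x=(\alpha,\beta)\in\sN$.
\item $J_j=k[t]/(t^j)$ for $1\leq j\leq p$. It is regarded as a purely even $\bP$-module with $\su=t$ and $\sv=0$.
\item $\Pi$: the change of parity functor.
\item $\Ver$: the Verlinde category, i.e., the quotient of the category of $k[t]/(t^p)$-modules ($t$ primitive) by the negligible morphisms \cite[\S4.3]{Os}. It is a semisimple symmetric tensor category. The images $L_1,\dots,L_{p-1}$ of $J_1,\dots,J_{p-1}$ are its simple objects, and $J_p$ maps to zero.
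\item $\sO_\pi\subset\gl_N$: the nilpotent orbit of Jordan type $\pi$. Its closure is the union of the $\sO_\tau$ with $\tau\leq\pi$ in the dominance order. The transpose of $\pi$ is $\pi'$.
\item $\partial C(z)=C(z+1)/C(z)$ for a nonzero rational function $C$, and $C_Z(z)=\prod_{c\in Z}(z-c)$ for a finite set $Z\subset k$.
\end{enumerate}

\medskip
Except in resolutions, ``module'' means finite-dimensional supermodule. Blocks are indecomposable two-sided ideal summands, so $M$ and $\Pi M$ belong to the same block. We will often use the following fact: a $\bP$-module $M$ of superdimension prime to $p$ has infinite projective dimension, because $k$ does and $k$ is a summand of $M\otimes M^*$.

\section{Detecting the support}\label{sec:detect}

Let $\fa$ be a finite-dimensional restricted Lie superalgebra. Let $R(\fa)$ be the algebra of polynomial functions on the vector space $\fa$ generated by the $p$-th powers of linear forms. Its maximal ideals are the points of $\fa$. Give $\phi^p$ degree $2$ if $\phi\in\fa_\ev^*$, and degree $p$ if $\phi\in\fa_\od^*$. We first recall how $R(\fa)$ maps to cohomology; compare \cite{Dr,DK1}.

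For a restricted subalgebra $\fb\subseteq\fa$, put $U_\fb=U(\fa)/(\xi(\fb_\ev))$ and $\fn=\fa/\fb$. The dual of the relative Koszul resolution \cite[\S2.2]{DK4} is the differential graded algebra
\[
K^\bullet(\fa,\fb)=\Hom_{u(\fb)}\bigl(U_\fb,\ \Lambda^\bullet(\fn_\ev^*)\otimes S^\bullet(\fn_\od^*)\bigr),
\]
and it resolves $k$ as a $U_\fb$-module. Derivations kill $p$-th powers. Hence, for $\phi\in\fn_\od^*$, the element $\phi^p$ is an invariant cocycle and defines a class in $\opH^p(U_\fb,k)$. Taking $\fb=\fa_\ev$ gives a class in $\opH^p(u(\fa),k)$ for each $\phi\in\fa_\od^*$. For general $\fb$, the class of $\phi^p$ is the inflation of this one, as one sees by mapping both complexes to $K^\bullet(\fa,\fb_\ev)$.

For $\phi\in\fa_\ev^*$, send $\phi^p$ to the class in $\opH^2(u(\fa),k)$ of the central extension $\fa\oplus kz$ which is split as a Lie superalgebra and has $p$-map $y\mapsto y^{[p]}+\phi(y)^pz$, $z\mapsto0$. (The sign convention is fixed in \eqref{eq:curve}.) We obtain a graded homomorphism $R(\fa)\to\opH^\bullet(u(\fa),k)$, natural in $\fa$. Set
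\[
\sV_\fa(M)=\supp_{R(\fa)}\Ext^\bullet_{u(\fa)}(M,M)\subseteq\fa .
\]
This closed set is stable under $(\alpha,\beta)\mapsto(s^2\alpha,s^p\beta)$ for $s\in k$. By the K\"unneth formula, $\sV_{\fa\oplus\fa'}(M\boxtimes M')=\sV_\fa(M)\times\sV_{\fa'}(M')$.

Suppose that non-negatively graded $R(\fa)$-modules $H,H'$ lie in a long exact sequence $\cdots\to H\xrightarrow{\gamma}H\to H'\to\cdots$, where $\gamma\in R(\fa)$ is homogeneous of positive degree. By Nakayama's lemma, $H$ is finitely generated if and only if $H'$ is, and in that case
\begin{equation}\label{eq:cut}
\supp H'=\supp H\cap\{\gamma=0\}.
\end{equation}
One source of such sequences is the Gysin sequence. If a Hopf superalgebra $A$ is free over a polynomial ring $k[z]$, with $z$ even, central and primitive, we may take $H=\opH^\bullet(A/(z),E)$ and $H'=\opH^\bullet(A,E)$. The element $\gamma$ is then the class of the extension $A\to A/(z)$.

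\begin{lem}\label{lem:sub}
For every $u(\fa)$-module $E$, the $R(\fa)$-module $\opH^\bullet(u(\fa),E)$ is finitely generated. If $\fb\subseteq\fa$ is a restricted subalgebra, then $\sV_\fb(M)=\sV_\fa(M)\cap\fb$.
\end{lem}

\begin{proof}
Pass from $u(\fa)$ to $U_\fb$ by removing one relation $\xi(y)$ at a time. The classes in the resulting Gysin sequences are the $\phi^p$, with $\phi$ running through a basis of $\fn_\ev^*$.

Next let $\phi$ run through a basis of $\fn_\od^*$. The cocycles $\phi^p$ form a regular sequence in $K^\bullet(\fa,\fb)$. The quotient $\overline K$ by them is a bounded complex, whose terms are coinduced from finite-dimensional $u(\fb)$-modules $N_j$. Dividing by one cocycle at a time gives further long exact sequences of the kind above. They lead from $\opH^\bullet(U_\fb,E)$ to the hypercohomology $H'=\opH^\bullet(U_\fb,\overline K\otimes E)$.

The algebra $U_\fb$ is free over $u(\fb)$. So, by the tensor identity and Shapiro's lemma, $H'$ has a finite filtration by subquotients of the modules $\opH^\bullet(u(\fb),N_j\otimes E)$. For $\fb=0$ this makes $H'$ finite-dimensional, and the first assertion follows. For general $\fb$ take $E=\End_k(M)$. Then \eqref{eq:cut} gives $\supp H'=\sV_\fa(M)\cap\fb$, while each $\Ext^\bullet_{u(\fb)}(M,N_j\otimes M)$ is supported in $\sV_\fb(M)$. Hence $\sV_\fa(M)\cap\fb\subseteq\sV_\fb(M)$. The opposite inclusion holds by naturality.
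\end{proof}

Thus $\sV_\fa(M)$ is the image of the usual cohomological support under a finite morphism, and its dimension is the complexity of $M$ \cite[Proposition 2.3.13]{DK1}. The next statement is the analogue for $\g$ of the main result of \cite{DK3}. For $M=k$ it is the result of \cite{DK1,DK2} quoted in the introduction; we prove that case as well, to avoid comparing coordinates.

\begin{prop}\label{prop:rank}
For a $u(\g)$-module $M$, the variety $\sV_\g(M)$ is the set of $x\in\sN$ such that $x^*M$ has infinite projective dimension over $\bP$.
\end{prop}

\begin{proof}
First let $x=(\alpha,\beta)\in\sN$. Choose a monic additive polynomial $g$ of degree $p^d$, $d\geq2$, with $g(\alpha)=0$. Then $\bP/(g(\su))=u(\fc)$, where $\fc$ has basis $\su,\su^p,\dots,\su^{p^{d-1}},\sv$. There is a homomorphism $\fc\to\g$ taking $x_0=(\su,\sv)$ to $x$. The class of the extension $\bP\to u(\fc)$ is $\psi^p$, where $\psi$ is the coordinate function of $\su^{p^{d-1}}$, and $\psi(x_0)=0$. By \eqref{eq:cut}, $x_0\in\sV_\fc(M)$ if and only if $x_0$ lies in the support of the finitely generated $R(\fc)$-module $\Ext^\bullet_\bP(M,M)$.

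The cohomology of the hypersurface $\bP$ is $k[y]\otimes\Lambda(\lambda)$, with $y$ and $\lambda$ of degree one and dual to $\sv$ and $\su$. The class of the defining relation is $\pm y^2$. We fix the sign convention for extension classes so that $R(\fc)\to\opH^\bullet(\bP,k)$ is given by
\begin{equation}\label{eq:curve}
\phi^p\mapsto\phi(\su)^py^2\quad(\phi\text{ even}),\qquad \phi^p\mapsto\phi(\sv)^py^p\quad(\phi\text{ odd}).
\end{equation}
The support of $\Ext_\bP^\bullet(M,M)$ is therefore a closed cone in the curve $\{(s^2\su,s^p\sv):s\in k\}$. It contains $x_0$ exactly when $\Ext_\bP^\bullet(M,M)$ is infinite-dimensional. If this space is finite-dimensional, then $y$ acts nilpotently on the finitely generated $k[y]$-module $\Ext^\bullet_\bP(M,k)$. Since the origin is the only singular point of $\bP$, the projective dimension of $x^*M$ is then finite. The converse is clear. So $x_0\in\sV_\fc(M)$ if and only if $x^*M$ has infinite projective dimension. In particular $x_0\in\sV_\fc(k)$. Now apply Lemma \ref{lem:sub} to the graph $\fc\subset\g\oplus\fc$ and the module $M\boxtimes k$. It shows that $x_0\in\sV_\fc(M)$ if and only if $x\in\sV_\g(M)$.

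It remains to prove that every $(\alpha,\beta)\in\sV_\g(k)$ lies in $\sN$. For a matrix $s$ of size $2p+1$, the pair $(\alpha\otimes s^2,\beta\otimes s^p)$ lies in the variety of the trivial module for $\gl(V\otimes k^{2p+1})$. This holds for diagonal $s$ by the K\"unneth formula and naturality, and then for all $s$ by conjugation and density. Take $s$ to be regular nilpotent. The pair then generates a positively graded restricted subalgebra $\fa$, and it lies in $\sV_\fa(k)$ by Lemma \ref{lem:sub}. Its image lies in $\sV_{\fa'}(k)$ for each quotient $\fa'$ of $\fa$. We continue to call the generators $\alpha$ and $\beta$.

Suppose $[\alpha,\beta]\neq0$. Dividing by the degrees above $p+2$ gives a quotient $\fa'$ with basis $\alpha,\beta,[\alpha,\beta]$. Let $\phi,y,\eta$ be the dual basis. We have $\opH^\bullet(u(\fa'),k)=\opH^\bullet(k[\alpha]/(\alpha^p),k[y,\eta])$, since the Hochschild--Serre spectral sequence is split by the grading which counts odd factors. Now $y^p=-\alpha^{p-1}\cdot(y\eta^{p-1})$, so $\phi^py^p$ maps to zero in this ring. But this function does not vanish at $(\alpha,\beta)$, a contradiction.

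Finally, suppose that $[\alpha,\beta]=0$ and $\alpha^p+\beta^2\neq0$. Before forming $\fa$, replace the pair by its direct sum with a point of the variety $\sN$ for $\gl(1|1)$ whose even part is nonzero. Then $\alpha^p$ and $\beta^2$ are linearly independent, so $\fa$ has a quotient $\fa'$ with basis $\alpha,\alpha^p$. If $\phi$ is the coordinate function of $\alpha$, the extension of $\fa'$ defined by $\phi^p$ splits. Since $\phi(\alpha)\neq0$, this is again a contradiction.
\end{proof}

\section{A tensor functor and a transverse slice}\label{sec:slice}

Let $\sM$ be the category of $\bP$-modules with even homomorphisms, and let $\sM_0$ be the subcategory of purely even modules. Thus $\sM_0$ is the category of $k[t]/(t^p)$-modules. Given $M\in\sM$, write $\alpha,\beta$ for the actions of $\su,\sv$, and put $q=(t-\alpha)^{p-1}=\sum_i t^i\alpha^{p-1-i}$. Define $E(M)$ by
\[
E(M)_\ev=M_\ev\oplus(J_p\otimes M_\od),\qquad E(M)_\od=M_\od,
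\]
with the following action on $w_0\in M_\ev$, $f\in J_p\otimes M_\od$ and $w_1\in M_\od$:
\begin{align*}
\su w_0&=\alpha w_0+1\otimes\beta w_0, & \su f&=tf, & \su w_1&=\alpha w_1,\\
\sv w_0&=\beta w_0, & \sv f&=0, & \sv w_1&=\beta w_1-q(1\otimes w_1).
\end{align*}
The relations of $\bP$ follow from the identities $(t-\alpha)q=-\alpha^p$ on $J_p\otimes M_\od$ and $\su^pw_0=\alpha^pw_0+q(1\otimes\beta w_0)$. Since $q$ is monic of degree $p-1$, the operator $\sv$ is injective on $E(M)_\od$. Hence
\[
\Theta(M)=E(M)_\ev/\sv E(M)_\od
\]
defines an exact functor $\sM\to\sM_0$, which is the identity on $\sM_0$. Let $\Phi(M)$ be the image of $\Theta(M)$ in $\Ver$. The following lemma is a monoidal form of Kn\"orrer's equivalence for a double cover \cite{Kn}.

\begin{lem}\label{lem:Phi}
The functor $\Phi:\sM\to\Ver$ is $k$-linear and symmetric monoidal. We have $\Phi(M)=0$ if and only if $M$ has finite projective dimension. Also $\Phi(\Pi J_j)\cong L_{p-j}$ for $1\leq j<p$.
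\end{lem}

\begin{proof}
There are natural exact sequences
\[
0\to J_p\otimes M_\od\to E(M)\to M\to0,\qquad
0\to\bP\otimes_{k[\su]}M_\od\to E(M)\to\Theta(M)\to0 .
\]
Both kernels have finite projective dimension, the first because $J_p=\bP/(\sv)$.

Let $\sD$ be the quotient of $D^b(\sM)$ by the tensor ideal of complexes which are perfect over $\bP$. Let $\sD_0$ be the quotient of $D^b(\sM_0)$ by the complexes which are perfect over $k[t]/(t^p)$; this is the stable category of $\sM_0$. The inclusion induces a symmetric monoidal functor $\iota:\sD_0\to\sD$. It kills no nonzero object, because the $J_j$ with $j<p$ have dimension prime to $p$.

Applied termwise, the two sequences give a natural isomorphism $\iota\Theta(C)\cong C$ in $\sD$ for each bounded complex $C$. So $C$ is perfect if and only if $\Theta(C)$ is, and $\Theta$ induces a quasi-inverse of $\iota$. A quasi-inverse of a symmetric monoidal equivalence is symmetric monoidal. The functor $\sM_0\to\Ver$ factors through $\sD_0$, and it kills only the free modules. This proves the first two assertions. For the last, $\Theta(\Pi J_j)$ is the quotient of a free $k[t]/(t^p)$-module by a copy of $J_j$, so it is the sum of $J_{p-j}$ and a free module.
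\end{proof}

We now describe $\Theta(x^*V)$ by matrices. Let $\sS$ be the affine space of matrix polynomials
\[
A(t)=\begin{pmatrix}t-a&-b\\-c&D(t)\end{pmatrix}\in\End(V_\ev\oplus V_\od)[t],
\]
where $a,b,c$ are constant and $D$ is monic of degree $p-1$. The cokernel of $A(t)$ on $k[t]\otimes V$ identifies with
\[
k^N=V_\ev\oplus V_\od\oplus tV_\od\oplus\cdots\oplus t^{p-2}V_\od .
\]
Let $T_A\in\gl_N$ be the action of $t$ on it. Explicitly, $T_A$ sends $v_0\mapsto av_0+cv_0$, sends $t^iv_1\mapsto t^{i+1}v_1$ for $i<p-2$, and sends $t^{p-2}v_1\mapsto bv_1-(D-t^{p-1})v_1$. The map $A\mapsto T_A$ identifies $\sS$ with an affine subspace of $\gl_N$ of dimension $m^2+2mn+(p-1)n^2$. This is a slice of the kind introduced in \cite{MV}.

For $x=(\alpha,\beta)\in\sN$, the definition of $\Theta$ shows that $\Theta(x^*V)$ is the cokernel of
\[
A_x(t)=\begin{pmatrix}t-\alpha|_{V_\ev}&-\beta|_{V_\od}\\-\beta|_{V_\ev}&(t-\alpha|_{V_\od})^{p-1}\end{pmatrix}.
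\]
Put $T_x=T_{A_x}$. The matrix $e=T_0$ has Jordan type $((p-1)^n,1^m)$.

\begin{lem}\label{lem:slice}
The map $x\mapsto T_x$ is an isomorphism from $\sN$ onto the variety $\{T\in\sS:T^p=0\}$.
\end{lem}

\begin{proof}
The map is a closed embedding, since $\alpha|_{V_\od}$ is the coefficient of $t^{p-2}$ in $(t-\alpha|_{V_\od})^{p-1}$. We already know that $T_x^p=0$.

Conversely, suppose $T_A^p=0$. Then $B=t^pA^{-1}$ is a polynomial. Its blocks $B_{ij}$, for $i,j\in\{0,1\}$, satisfy
\[
\bigl(D-c(t-a)^{-1}b\bigr)B_{11}=t^p,\qquad(t-a)B_{01}=bB_{11},\qquad B_{10}(t-a)=B_{11}c .
\]
Expand at $t=\infty$. The first equation gives $B_{11}=t-a'$ for a constant matrix $a'$. The other two then give $B_{01}=b$ and $B_{10}=c$, and hence $ab=ba'$ and $ca=a'c$. The diagonal blocks of $AB=t^p$ now read
\[
(t-a)B_{00}=t^p+bc,\qquad D(t)(t-a')=t^p+cb .
\]
Division with remainder gives $bc=-a^p$, $cb=-(a')^p$ and $D=(t-a')^{p-1}$. So $A=A_x$ for some $x\in\sN$.
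\end{proof}

\begin{prop}\label{prop:geom}
Let $\pi\geq((p-1)^n,1^m)$ be a partition of $N$ with all parts at most $p$. Then
\[
\sN_\pi=\{x\in\sN:T_x\in\overline{\sO}_\pi\}
\]
is an irreducible normal variety of dimension $m^2+2mn+(p-1)n^2-\sum_i(\pi'_i)^2$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:slice}, $\sN_\pi\cong\sS\cap\overline\sO_\pi$, and this set contains $e$.

We first show that $[\gl_N,e]+(\sS-e)=\gl_N$. Let $z$ be orthogonal to both summands under the trace form. Then $z$ commutes with $e$. Moreover, the component of $z$ with values in $t^{p-2}V_\od$ vanishes, and so does the component from $V_\ev\oplus V_\od$ to $V_\ev$. Since $z(V_\ev)\subseteq\ker e=V_\ev\oplus t^{p-2}V_\od$, we get $z(V_\ev)=0$. For $v\in V_\od$, the component of $zv$ in $t^iV_\od$ is carried by $e^{p-2-i}$ to the component of $ze^{p-2-i}v$ in $t^{p-2}V_\od$, so it is zero. Hence $zv=0$, and $z=0$.

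Thus the action map $\sigma:GL_N\times\sS\to\gl_N$ is smooth at $(1,e)$. For $s\in k^\times$, let $g_s$ act by $s^{2-p}$ on $V_\ev$ and by $s^{-2i}$ on $t^iV_\od$. The map $T\mapsto s^2g_sTg_s^{-1}$ preserves $\sS$ and $\overline\sO_\pi$. It scales $a$ by $s^2$, scales $b$ and $c$ by $s^p$, and scales the coefficient of $t^i$ in $D$ by $s^{2(p-1-i)}$. It therefore contracts $\sS$ to $e$. Consequently $\sigma$ is smooth everywhere, and $\sS\cap\overline\sO_\pi$ is connected.

By base change, $GL_N\times(\sS\cap\overline\sO_\pi)\to\overline\sO_\pi$ is smooth of relative dimension $\dim\sS$. By Donkin's theorem \cite{Do}, $\overline\sO_\pi$ is normal in every characteristic. So $\sS\cap\overline\sO_\pi$ is normal and connected, hence irreducible. Its dimension is $\dim\sS+\dim\sO_\pi-N^2$, and $\dim\sO_\pi=N^2-\sum_i(\pi'_i)^2$.
\end{proof}

\section{Central characters in the Verlinde category}\label{sec:central}

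Let $X$ be a finite-dimensional superspace or an object of $\Ver$, and let $Y$ be a module for the Lie algebra $\gl(X)=X\otimes X^*$ in the same category. We use matrix units $e_{ij}$ and summed indices as shorthand for morphisms built from the action, the symmetry, evaluation and coevaluation. In this notation a sum $\sum_l\delta_{ll}$ stands for a categorical dimension.

Define $\Omega\in\End(X\otimes Y)$ by $\Omega(v_j\otimes y)=\sum_iv_i\otimes e_{ji}y$. It commutes with $\gl(X)$. Taking the partial trace over $X$ gives the Perelomov--Popov series
\[
\bO_X(z)=1+\tr_X(z-\Omega)^{-1}\in\End(Y)[[z^{-1}]] .
\]
Its coefficients are natural endomorphisms of the module $Y$, so they commute with each other. Tensoring $X$ with an odd line does not change $\gl(X)$, but it changes the signs of both $\Omega$ and $\tr_X$. Hence
\begin{equation}\label{eq:parity}
\bO_{\Pi X}(z)=\bO_X(-z).
\end{equation}
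In $\Ver$, the odd line is $\Phi(\Pi k)=L_{p-1}$, and $\Pi L_j\cong L_{p-j}$ by Lemma \ref{lem:Phi}.

\begin{lem}\label{lem:HC}
Let $X=X_1\oplus X_2$. Let $Y_0\subseteq Y$ be killed by $X_1\otimes X_2^*$ and stable under $\gl(X_1)\oplus\gl(X_2)$. Then, on $Y_0$,
\[
\bO_X(z)=\bO_{X_1}(z)\,\bO_{X_2}(z+\dim X_1).
\]
\end{lem}

\begin{proof}
Put $G=(z-\Omega)^{-1}$, and write $G_{(1)},G_{(2)}$ and $\Omega_{(1)},\Omega_{(2)}$ for the diagonal blocks of $G$ and $\Omega$. Let $i,j$ be indices for $X_2$, and let $l$ be an index for $X_1$. The subobject $X_1\otimes Y_0$ is stable under $\Omega$. So, on $Y_0$, we have $G_{il}=0$ and $1+\tr G_{(1)}=\bO_{X_1}(z)$. Since $G$ commutes with $\gl(X)$,
\[
\sum_l[e_{jl},G_{il}]=(\dim X_1)\,G_{ij}-\delta_{ij}\tr G_{(1)} .
\]
On $Y_0$ the left side equals $-\sum_lG_{il}e_{jl}$. Substituting into the $(i,j)$ entry of $G(z-\Omega)=1$ gives
\[
G_{(2)}\,(z+\dim X_1-\Omega_{(2)})=\bO_{X_1}(z)\quad\text{on }X_2\otimes Y_0 .
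\]
Solve for $G_{(2)}$, take the trace over $X_2$, and add $1+\tr G_{(1)}$.
\end{proof}

For example, on a highest weight vector of weight $\lambda$ for the ordinary Lie algebra $\gl_d$, the lemma gives
\begin{equation}\label{eq:hw}
\bO_{k^d}(z)=\partial C(z),\qquad C(z)=\prod_{i=1}^d(z-\lambda_i+i-1).
\end{equation}

\begin{lem}\label{lem:simple}
Let $Y\neq0$ be a $\gl(L_j)$-module in $\Ver$ on which $\bO_{L_j}(z)$ is scalar. Then $\bO_{L_j}=\partial C_Z$, where $Z$ is a set of $j$ distinct elements in one coset of $\F_p$ in $k$.
\end{lem}

\begin{proof}
We use the Capelli polynomial $C(z)=z^j+c_1z^{j-1}+\cdots+c_j$ of $\gl_j$. Here $c_r\in U(\gl_j)$ is $GL_j$-invariant, of filtration degree at most $r$, and $C(z)$ acts on highest weight vectors as in \eqref{eq:hw}. The Cayley--Hamilton and Newton identities \cite[\S\S7.1--7.2]{Mo} hold over $\Z$, and they state that
\begin{equation}\label{eq:CH}
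C(\Omega)=0,\qquad C(z)+\tr\frac{C(z)-C(\Omega)}{z-\Omega}=C(z+1).
\end{equation}
All terms in \eqref{eq:CH} have filtration degree at most $j$.

We claim that these identities hold on $Y$. Regard $\gl_j=J_j\otimes J_j^*$ as a Lie algebra in $\sM$, so that $\Phi(\gl_j)=\gl(L_j)$. Let $\mathcal T=\bigoplus_{r\leq j}\gl_j^{\otimes r}$. Then $\Phi(\mathcal T)$ acts on $Y$. Since $j!$ is invertible, reordering factors expresses any element of $\mathcal T$ as a sum of symmetric tensors plus a combination of the defining relations of $U(\gl_j)$. This is done by a $GL_j$-equivariant formula, involving only permutations and brackets. On the kernel of $\mathcal T\to U(\gl_j)$ the symmetric part vanishes, by the PBW theorem. Applying $\Phi$ to the formula shows that the image of this kernel acts as zero on $Y$. Now lift the $c_r$ to invariant sums of symmetric tensors. The lifts act on $Y$ by commuting module endomorphisms, and \eqref{eq:CH} holds for them. This proves the claim.

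It follows that $\bO_{L_j}(z)C(z)=C(z+1)$ on $Y$. Passing to a common eigenspace of the $c_r$, we find that $\bO_{L_j}=\partial C$ for a monic polynomial $C\in k[z]$ of degree $j$.

But $Y$ is also a module for $\gl(L_{p-j})$. By \eqref{eq:parity} and the same argument, $\bO_{L_j}(z)=\widetilde C(1-z)/\widetilde C(-z)$ for a monic polynomial $\widetilde C$ of degree $p-j$. Comparing the two expressions, we see that the polynomial $C(z)\widetilde C(1-z)$ is invariant under $z\mapsto z+1$. It has degree $p$, so its roots are simple and form one coset of $\F_p$. Take $Z$ to be the set of roots of $C$.
\end{proof}

\begin{thm}\label{thm:central}
Let $X=L_{j_1}\oplus\cdots\oplus L_{j_l}$, and let $Y\neq0$ be a $\gl(X)$-module in $\Ver$ on which $\bO_X(z)$ is scalar. Then
\[
\bO_X=\partial C_{Z_1}\cdots\partial C_{Z_l},
\]
where each $Z_s$ is a set of $j_s$ distinct elements in one coset of $\F_p$.
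\end{thm}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. Let $L_j\otimes k^c$ be a nonzero isotypic component of $X$. The ordinary Lie algebra $\gl_c\subseteq\gl(X)$ acts on each multiplicity space $\Hom(L_i,Y)$. Choose an irreducible $\gl_c$-submodule in one of them. After a change of basis in $k^c$, its $p$-character vanishes on the strictly upper triangular matrices. The commuting operators $e_{12},\dots,e_{1c}$ are then nilpotent on this submodule. Hence their common kernel $Y'$ in $Y$ is nonzero.

Let $X_1\cong L_j$ correspond to the first basis vector of $k^c$. Let $X_2$ be the sum of the summands given by the other basis vectors and of the other isotypic components. The Lie algebra $\fn=X_1\otimes X_2^*$ is abelian. It is the direct sum of the span of $e_{12},\dots,e_{1c}$ and an object $\fn'$ with no summand $L_1$. For $i\geq2$ we have $p-i+1<p$, and so
\[
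S^{p-i+1}(L_i)=\Phi\bigl(S^{p-i+1}(\Pi J_{p-i})\bigr)=0 .
\]
Thus $S^\bullet(\fn')$ vanishes in large degrees, and $\fn'$ acts nilpotently on $Y'$. It follows that the largest subobject $Y_0\subseteq Y$ killed by $\fn$ is nonzero.

The object $Y_0$ is a module for $\gl(X_1)\oplus\gl(X_2)$. Replace it by a nonzero common eigenspace of the coefficients of $\bO_{X_1}$ and $\bO_{X_2}$. The result now follows from Lemma \ref{lem:HC}, Lemma \ref{lem:simple} for $X_1$, and the induction hypothesis for $X_2$.
\end{proof}

\section{Support varieties for the blocks}\label{sec:blocks}

Up to parity, the irreducible $u(\g)$-modules are the heads $L(\lambda)$ of the baby Verma modules $Z(\lambda)$, for $\lambda\in\F_p^{m+n}$, formed with the upper triangular Borel subalgebra. Put
\[
a_i=\lambda_i-i+1\quad(1\leq i\leq m),\qquad b_j=j-m-\lambda_{m+j}\quad(1\leq j\leq n),
\]
and define $\mu=\mu(\lambda)\in\Z^{\F_p}$ by
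\[
\mu_r=|\{i:a_i=r\}|-|\{j:b_j=r\}| .
\]
By Lemma \ref{lem:HC} and \eqref{eq:parity}, the series $\bO_V(z)$ acts on $L(\lambda)$ as the scalar
\begin{equation}\label{eq:char}
\partial C_\mu(z),\qquad\text{where }C_\mu(z)=\prod_{r\in\F_p}(z-r)^{\mu_r}.
\end{equation}
The vectors $\mu$ which occur are those satisfying
\[
\sum_r\mu_r=m-n\qquad\text{and}\qquad\kappa(\mu):=m-\sum_r\max(\mu_r,0)\geq0 .
\]
The integer $\kappa(\mu)$ is the atypicality modulo $p$. The following description of the blocks is the infinitesimal form of the linkage results in \cite{Ku,MZ}.

\begin{lem}
$L(\lambda)$ and $L(\lambda')$ lie in the same block if and only if $\mu(\lambda)=\mu(\lambda')$.
\end{lem}

\begin{proof}
The function $\partial C_\mu$ determines $\mu$ up to a constant vector, and $\sum_r\mu_r$ is fixed. So the condition is necessary.

For the converse, each $Z(\lambda)$ has irreducible head and thus lies in one block. Let $v$ be its generator. For an even simple root, a suitable power of the negative root vector takes $v$ to a highest weight vector whose weight has two adjacent $a_i$, or two adjacent $b_j$, interchanged. If $a_m=b_1=r$, then $e_{m+1,m}v$ is a highest weight vector whose weight has both of these entries replaced by $r-1$. These moves connect all weights with the same $\mu$.
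\end{proof}

Write $B_\mu$ for the block labeled by $\mu$. The integers $\mu_r+n$ are non-negative and have sum $N$. Let $\pi(\mu)$ be the transpose of the partition which they form. Its parts are at most $p$.

We need the easy half of the Gale--Ryser theorem. Suppose that $S_1,S_2,\ldots$ are subsets of $\F_p$, and that each $r$ lies in exactly $\mu_r+n$ of them. Any $d$ of the sets have total size at most $\sum_r\min(\mu_r+n,d)=\pi(\mu)_1+\cdots+\pi(\mu)_d$. Therefore
\begin{equation}\label{eq:GR}
\text{the partition with parts }|S_1|,|S_2|,\ldots\text{ is dominated by }\pi(\mu).
\end{equation}
Taking the sets $\{a_i\}$ and $\F_p\setminus\{b_j\}$ gives $((p-1)^n,1^m)\leq\pi(\mu)$. So Proposition \ref{prop:geom} applies to $\pi(\mu)$, and we can prove the main result.

\begin{thm}\label{main}
Let $p$ be any odd prime, and let $B_\mu$ be a block of $u(\gl(m|n))$. Then
\[
\sV_\g(B_\mu)=\{x\in\sN:T_x\in\overline\sO_{\pi(\mu)}\}\cong\sS\cap\overline\sO_{\pi(\mu)} .
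\]
This variety is irreducible and normal, and it is the support variety of an irreducible module in $B_\mu$. The complexity of $B_\mu$ is
\[
m^2+n^2-\sum_{r\in\F_p}\mu_r^2 .
\]
\end{thm}

\begin{proof}
Put $\pi=\pi(\mu)$. By Proposition \ref{prop:geom}, $\sN_\pi$ is irreducible and normal, and
\begin{equation}\label{eq:dim}
\dim\sN_\pi=m^2+2mn+(p-1)n^2-\sum_r(\mu_r+n)^2=m^2+n^2-\sum_r\mu_r^2 .
\end{equation}

We first prove that $\sV_\g(B_\mu)\subseteq\sN_\pi$. The variety of a module lies in the union of the varieties of its composition factors. So let $L$ be irreducible in $B_\mu$, and let $x\in\sV_\g(L)$. Put $X=\Phi(x^*V)$ and $Y=\Phi(x^*L)$. By Proposition \ref{prop:rank} and Lemma \ref{lem:Phi}, $Y\neq0$. The action map $V\otimes V^*\otimes L\to L$ is $\bP$-linear, and $\Phi$ is symmetric monoidal. Hence $Y$ is a $\gl(X)$-module, and $\bO_X(z)$ acts on it as the scalar \eqref{eq:char}.

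Suppose that $T_x$ has $f$ Jordan blocks of size $p$, and that its other blocks have sizes $j_1,\dots,j_l$. Then $X\cong\bigoplus_sL_{j_s}$. Let $Z_1,\dots,Z_l$ be the sets provided by Theorem \ref{thm:central}. The rational function $C_\mu/\prod_sC_{Z_s}$ is invariant under $z\mapsto z+1$, and so is its divisor. Push this divisor forward along an $\F_p$-linear projection $k\to\F_p$. The result is a constant function on $\F_p$. The projection is injective on each coset of $\F_p$, so it maps $Z_s$ onto a set $S_s$ of size $j_s$. Thus $\mu_r+n-|\{s:r\in S_s\}|$ is independent of $r$. Its sum over $r$ is $N-\sum_sj_s=pf$, so it equals $f$. Apply \eqref{eq:GR} to $S_1,\dots,S_l$ together with $f$ copies of $\F_p$. We conclude that the Jordan type of $T_x$ is dominated by $\pi$, that is, $x\in\sN_\pi$.

Next we construct an irreducible module in $B_\mu$ whose variety has the dimension \eqref{eq:dim}. Put $\kappa=\kappa(\mu)$, and for $i\geq1$ put
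\[
S_i^+=\{r:\mu_r\geq i\},\qquad S_i^-=\{r:\mu_r\leq-i\}.
\]
Then $C_\mu=\prod_iC_{S_i^+}/C_{S_i^-}$. Write $V$, in any order, as the direct sum of $\kappa$ copies of $k^{1|1}$, of even spaces of dimensions $|S_i^+|$, and of odd spaces of dimensions $|S_i^-|$. Let $\g=\fu^-\oplus\fl\oplus\fu$ be the corresponding block triangular decomposition.

Given a set $S\subseteq\F_p$ of size $d$, represent it by integers $p>c_1>\cdots>c_d\geq0$. The Weyl module for $GL_d$ of highest weight $(c_i+i-1)_i$ has dimension $\prod_{i<j}(c_i-c_j)/(j-i)$, which is prime to $p$. Hence one of its $u(\gl_d)$-composition factors has dimension prime to $p$, and $\bO_{k^d}$ acts on this factor as $\partial C_S$, by \eqref{eq:hw}. Viewed as a module for $\gl(0|d)$, the same factor has series $1/\partial C_{1-S}$, by \eqref{eq:parity}.

Let $F$ be the outer tensor product of the trivial modules for the factors $\gl(1|1)$ of $\fl$ and of modules of the kind just described for the other factors. If $d'$ is the superdimension of the summands of $V$ preceding a given one, we use $S=S_i^++d'$ for an even summand and $S=1-d'-S_i^-$ for an odd summand. Then $F$ is an irreducible $u(\fl)$-module of superdimension prime to $p$.

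Let $M=u(\g)\otimes_{u(\fl\oplus\fu)}F$. Since $u(\fu^-)$ is local, every proper submodule of $M$ lies in $\fu^-M$. So $M$ has an irreducible quotient $L$, and $L=F\oplus\fu^-L$ as an $\fl$-module. By Lemma \ref{lem:HC} and the choice of the sets $S$, the series $\bO_V$ acts on $L$ as $\partial C_\mu$. Thus $L$ lies in $B_\mu$. For $x\in\sN\cap\fl$, the module $x^*L$ has the summand $x^*F$, which has infinite projective dimension. Hence $\sN\cap\fl\subseteq\sV_\g(L)$. The connected group $G_\ev$ fixes the isomorphism class of $L$, so it stabilizes $\sV_\g(L)$.

Now choose distinct nonzero scalars $\gamma_1,\dots,\gamma_\kappa$. Define $x\in\sN\cap\fl$ by taking
\[
\alpha=\begin{pmatrix}\gamma_s&0\\0&\gamma_s\end{pmatrix},\qquad
\beta=\begin{pmatrix}0&1\\-\gamma_s^p&0\end{pmatrix}
\]
on the $s$-th copy of $k^{1|1}$. On each remaining summand take $\beta=0$ and $\alpha$ regular nilpotent; these summands have dimension at most $p$, so $\alpha^p=0$ there. The stabilizer of $x$ in $G_\ev$ is the product of a torus of dimension $\kappa$ with the centralizers of two nilpotent matrices, of Jordan types $(|S_i^+|)_i$ and $(|S_i^-|)_i$. It therefore has dimension $\kappa+\sum_r\mu_r^2$. The orbit of $x$ determines the set $\{\gamma_1,\dots,\gamma_\kappa\}$. As the $\gamma_s$ vary, the orbits sweep out a subset of $\sV_\g(L)$ of dimension
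\[
\kappa+(m^2+n^2)-\Bigl(\kappa+\sum_r\mu_r^2\Bigr)=\dim\sN_\pi .
\]
Since $\sV_\g(L)$ is a closed subset of the irreducible variety $\sN_\pi$, we get $\sV_\g(L)=\sV_\g(B_\mu)=\sN_\pi$.
\end{proof}

\begin{cor}
Let $B_\mu$ be a block of $u(\g)$.

\textup{(a)} If $\mu_r-\mu_s\geq2$ for some $r,s$, then every module in $B_\mu$ has superdimension divisible by $p$.

\textup{(b)} Let $\beta\in\g_\od$ have square zero and rank $d$. Some module in $B_\mu$ has $\ker\beta\neq\operatorname{im}\beta$ if and only if $d\leq\kappa(\mu)$.
\end{cor}

\begin{proof}
(a) The entries of $\mu(0)$ differ by at most one. Among integer vectors with a given sum, exactly those with this property minimize $\sum_r\mu_r^2$. So under the hypothesis, $\dim\sV_\g(B_\mu)<\dim\sN$. On the other hand, a module of superdimension prime to $p$ has variety $\sN$.

(b) Put $x=(0,\beta)$. The module $x^*M$ is a direct sum of copies of $k$ and $\bP/(\su)$, up to parity. Hence $x\in\sV_\g(M)$ if and only if $\ker\beta\neq\operatorname{im}\beta$ on $M$. The matrix $T_x$ has Jordan type $\tau=(p^d,(p-1)^{n-d},1^{m-d})$. If $d\leq\kappa(\mu)$, then $d$ of the sets $\{a_i\}$ can be merged with complementary sets $\F_p\setminus\{b_j\}$, and \eqref{eq:GR} gives $\tau\leq\pi(\mu)$. Conversely, the sums of the first $n$ parts of $\tau$ and of $\pi(\mu)$ are $(p-1)n+d$ and $(p-1)n+\kappa(\mu)$. So $\tau\leq\pi(\mu)$ forces $d\leq\kappa(\mu)$.
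\end{proof}

\begin{rem}
(a) When $n=0$ we have $T_x=\alpha$, and Theorem \ref{main} reduces to the known result for $GL_m$ \cite{Jan,NPV}. When $m=n=1$, the principal block has as its variety the Kleinian surface of type $A_{p-1}$, and all other blocks have complexity zero. In general, the complex analogue of $\sS\cap\overline\sO_{\pi(\mu)}$ is identified in \cite{MV} with a quiver variety of type $A_{p-1}$, framed by spaces of dimensions $m$ and $n$ at the two end vertices.

(b) Theorem \ref{main} bounds the variety of every module in $B_\mu$, and shows that one irreducible module attains the bound. It does not determine the variety of each irreducible module. We do not know whether $\sV_\g(L)=\sV_\g(B_\mu)$ for all irreducible $L$ in $B_\mu$. This would be a modular counterpart of Serganova's theorem \cite{Se}. By the proof above, it is enough to test this equality at the points $x$ constructed in the last paragraph of that proof, since their orbits are dense in $\sV_\g(B_\mu)$.
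\end{rem}

\begin{thebibliography}{BFRSW}

\bibitem[BFRSW]{BFRSW} J.\ Baine, T.\ Fell, A.\ Romanov, A.\ Sherman, G.\ Williamson, A remarkable functor on $G$-modules, arXiv:2505.07144.

\bibitem[BIKP]{BIKP} D.\ Benson, S.\ Iyengar, H.\ Krause, J.\ Pevtsova, Rank varieties and $\pi$-points for elementary supergroup schemes, \emph{Trans.\ Amer.\ Math.\ Soc.\ Ser.\ B} {\sf 8} (2021), 971--998.

\bibitem[BKN]{BKN} B.\ Boe, J.\ Kujawa, D.\ Nakano, Complexity for modules over the classical Lie superalgebra $\gl(m|n)$, \emph{Compos.\ Math.} {\sf 148} (2012), 1561--1592.

\bibitem[Do]{Do} S.\ Donkin, The normality of closures of conjugacy classes of matrices, \emph{Invent.\ Math.} {\sf 101} (1990), 717--736.

\bibitem[Dr]{Dr} C.\ Drupieski, Cohomological finite-generation for finite supergroup schemes, \emph{Adv.\ Math.} {\sf 288} (2016), 1360--1432.

\bibitem[DK1]{DK1} C.\ Drupieski, J.\ Kujawa, On support varieties for Lie superalgebras and finite supergroup schemes, \emph{J.\ Algebra} {\sf 525} (2019), 64--110.

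\bibitem[DK2]{DK2} C.\ Drupieski, J.\ Kujawa, Graded analogues of one-parameter subgroups and applications to the cohomology of $GL_{m|n(r)}$, \emph{Adv.\ Math.} {\sf 348} (2019), 277--352.

\bibitem[DK3]{DK3} C.\ Drupieski, J.\ Kujawa, Support schemes for infinitesimal unipotent supergroups, \emph{Adv.\ Math.} {\sf 384} (2021), 107754.

\bibitem[DK4]{DK4} C.\ Drupieski, J.\ Kujawa, A survey of support theories for Lie superalgebras and finite supergroup schemes, arXiv:2208.01496.

\bibitem[DS]{DS} M.\ Duflo, V.\ Serganova, On associated variety for Lie superalgebras, arXiv:math/0507198.

\bibitem[FP]{FP} E.\ Friedlander, B.\ Parshall, Support varieties for restricted Lie algebras, \emph{Invent.\ Math.} {\sf 86} (1986), 553--562.

\bibitem[Jan]{Jan} J.C.\ Jantzen, Support varieties of Weyl modules, \emph{Bull.\ London Math.\ Soc.} {\sf 19} (1987), 238--244.

\bibitem[Kn]{Kn} H.\ Kn\"orrer, Cohen--Macaulay modules on hypersurface singularities I, \emph{Invent.\ Math.} {\sf 88} (1987), 153--164.

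\bibitem[Ku]{Ku} J.\ Kujawa, Crystal structures arising from representations of $GL(m|n)$, \emph{Represent.\ Theory} {\sf 10} (2006), 49--85.

\bibitem[MZ]{MZ} F.\ Marko, A.\ Zubkov, Blocks for the general linear supergroup $GL(m|n)$, \emph{Transform.\ Groups} {\sf 23} (2018), 185--215.

\bibitem[MV]{MV} I.\ Mirkovi\'c, M.\ Vybornov, Comparison of quiver varieties, loop Grassmannians and nilpotent cones in type $A$ (with an appendix by V.\ Krylov), \emph{Adv.\ Math.} {\sf 407} (2022), 108397.

\bibitem[Mo]{Mo} A.\ Molev, \emph{Yangians and Classical Lie Algebras}, Mathematical Surveys and Monographs, vol.\ 143, Amer.\ Math.\ Soc.\ (2007).

\bibitem[NPV]{NPV} D.\ Nakano, B.\ Parshall, D.\ Vella, Support varieties for algebraic groups, \emph{J.\ Reine Angew.\ Math.} {\sf 547} (2002), 15--49.

\bibitem[Os]{Os} V.\ Ostrik, On symmetric fusion categories in positive characteristic, \emph{Selecta Math.} {\sf 26} (2020), article 36.

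\bibitem[Se]{Se} V.\ Serganova, On the superdimension of an irreducible representation of a basic classical Lie superalgebra, \emph{Supersymmetry in Mathematics and Physics}, Lecture Notes in Math.\ {\sf 2027}, Springer (2011), 253--273.

\bibitem[Ut]{Ut} A.\ Utiralova, The highest weight theory for representations of general linear groups in the Verlinde categories in positive characteristic, arXiv:2501.15778.

\bibitem[Ve]{Ve} S.\ Venkatesh, Representations of general linear groups in the Verlinde category, arXiv:2203.03158.

\bibitem[Zh]{Zh} L.\ Zhao, Typical blocks of Lie superalgebras in prime characteristic, \emph{Comm.\ Algebra} {\sf 39} (2011), 534--547.

\end{thebibliography}
\end{document}
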